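# Homogenization with a large Gaussian potential: sharp time thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bal proved homogenization and Gaussian fluctuations for parabolic equations of order $m\le d$ with a large, rapidly oscillating, real Gaussian potential, for sufficiently small times. We determine how long these results hold. If $d=m$, they hold for all times. If $d>m$, they hold up to a time $t_*/2$ given by a variational problem. After that time the mean square norm of every nonzero solution diverges, at an exponential rate that we compute. For bounded compactly supported data, convergence in probability and the central limit theorem last longer, and for all times if $m$ is an even integer. If $m<\min(2,d)$, they break down at the explicit times $(1+m/d)t_*$ and $2(1+m/d)t_*$ respectively.

## 1. Results

### Setting

Let $0<m\le d$ and $P=(-\Delta)^{m/2}$. Let $q$ be a real, centred, stationary Gaussian field on $\mathbb R^d$ with continuous paths and covariance $R\in L^1$, $R\not\equiv0$. Write $R(x)=\int e^{i\xi\cdot x}\hat R(\xi)\,d\xi$. Then $\hat R$ is even, nonnegative, continuous, bounded and integrable. Following [1], we study the Duhamel series solution of

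$$\partial_tu_\varepsilon+Pu_\varepsilon=Vu_\varepsilon,\qquad u_\varepsilon(0)=u_0,\qquad V(x)=\nu\,\varepsilon^{-d/2}q(x/\varepsilon).$$

For $d>m$ set

$$\nu^2=\varepsilon^{d-m},\qquad \rho=\int\frac{\hat R(\xi)}{|\xi|^m}d\xi,\qquad \omega=\varepsilon^2 .$$

For $d=m$ set

$$\nu^2=\frac1{|\log\varepsilon|},\qquad \rho=|S^{d-1}|\hat R(0),\qquad \omega=\nu^2\int_{\varepsilon<|\xi|<1}\frac{|\hat R(\xi)-\hat R(0)|}{|\xi|^d}d\xi .$$

Let $h=\nu^2$ if $m\le d<2m$, $h=\varepsilon^m|\log\varepsilon|$ if $d=2m$, and $h=\varepsilon^m$ if $d>2m$. This is the quantity $\varepsilon^\beta$ of [1]. We always have $\omega\to0$. When $d=m$ and $\hat R$ is Hölder continuous, $\omega=O(h)$.

Data and test functions are real. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^d)$ and the operator norm on it, and $\|X\|_p=(\mathbb E|X|^p)^{1/p}$ for $p>0$. For a test function $M$ put

$$u(t)=e^{t(\rho-P)}u_0,\quad v(t)=e^{t(\rho-P)}M,\quad \mathcal M=\int_0^tu(s)v(t-s)\,ds,\quad F_\varepsilon=\langle u_\varepsilon(t),M\rangle .$$

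Let $\mathcal N_t$ be the centred normal law with variance $\|\mathcal M\|^2\int R$.

### Previous results

Bal [1, Theorems 1 and 2] assumes that $\hat R$ has a radial decreasing majorant $f$ and is of class $C^\gamma$, $\gamma\le2$. He proves $u_\varepsilon\to u$ in $L^2(\Omega\times\mathbb R^d)$, with random error $O(\sqrt h)$ and deterministic error $O(h+\varepsilon^\gamma)$. He also proves $\nu^{-1}(F_\varepsilon-\mathbb EF_\varepsilon)\Rightarrow\mathcal N_t$ when $\hat M\in L^1\cap L^2$. Both results require $t<1/(4\rho_f)$, where $\rho_f$ is $\rho$ computed with $f$ in place of $\hat R$. To my knowledge this is still the best result for this problem in general dimension; see the review [2].

Results for all times are known for related problems.

- Gu and Bal [3, 4] treat the imaginary potential $iV$ for $m=2$, $d\ge3$, and allow non-Gaussian fields. There the evolution is a contraction, so the stability question studied here does not arise.
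- Potentials that decorrelate in time are treated in [5, 6].
- For $m=2$ and $d=2,3$, Hairer and Labbé [7] construct global pathwise solutions with white noise potential. Qualitative convergence in probability in these two cases should be accessible by their methods.

The recent papers [8, 9] study an elliptic problem on $\mathbb T^4$ at a stronger coupling, and do not address the present question.

### New results

For $\phi\in H^{m/2}$ with $\|\phi\|=1$, let

$$\mathcal E(\phi)=\|P^{1/2}\phi\|^2,\qquad \mathcal Q(\phi)=\iint\phi(x)^2R(x-y)\phi(y)^2\,dx\,dy .$$

If $d=m$, set $t_*=\infty$. If $d>m$, set

$$t_*=\inf_\phi\frac{2\mathcal E(\phi)}{\mathcal Q(\phi)},\qquad \Psi(\theta)=\sup_\phi\Big\{\frac{\theta^2}2\mathcal Q(\phi)-\theta\,\mathcal E(\phi)\Big\}.$$

The function $\Psi$ is finite and convex, hence continuous on $(0,\infty)$. It vanishes on $(0,t_*]$ and is positive on $(t_*,\infty)$.

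Cauchy–Schwarz gives $|\langle\phi,e^{i\xi\cdot x}\phi\rangle|^2\le\mathcal E(\phi)\|P^{-1/2}e^{i\xi\cdot x}\phi\|^2$. Integrating against $\hat R$ yields $\mathcal Q\le\rho^*\mathcal E$, where $\rho^*=\sup_\eta\int\hat R(\xi)|\xi+\eta|^{-m}d\xi<\infty$. Thus $2/\rho^*\le t_*<\infty$. By rearrangement $\rho^*\le\rho_f$, so $t_*/2$ is at least four times the time allowed in [1].

**Theorem 1 (the maximal interval).** Let $u_0\in L^2$.

(a) If $T<t_*/2$, then for $t\le T$ and small $\varepsilon$,

$$\big(\mathbb E\|u_\varepsilon(t)-\mathbb Eu_\varepsilon(t)\|^2\big)^{1/2}\le C\sqrt h\,\|u_0\|,\qquad \|\mathbb Eu_\varepsilon(t)-u(t)\|\le C(h+\omega)\|u_0\|.$$

The second bound holds for every $T<t_*$.

(b) If $t<t_*/2$ and $M\in L^2\cap L^\infty$, then $\nu^{-1}(F_\varepsilon-\mathbb EF_\varepsilon)\Rightarrow\mathcal N_t$.

(c) If $d>m$, then for every $u_0\ne0$ and $t>0$,

$$\varepsilon^m\log\mathbb E\|u_\varepsilon(t)\|^2\to\Psi(2t),\qquad \varepsilon^m\log\|\mathbb Eu_\varepsilon(t)\|\to\Psi(t).$$

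In particular, both thresholds in (a) are sharp.

No radial majorant or smoothness of $\hat R$ is needed. For $d>m$, the error $\varepsilon^\gamma$ of [1] improves to $\varepsilon^2$.

Now set $t_\dagger=\infty$ if $m$ is an even integer, and $t_\dagger=(1+m/d)\,t_*$ otherwise.

**Theorem 2 (beyond the second moment).** Let $u_0$ and $M$ be bounded with compact support, and let $p>0$.

(a) If $T<\min(t_*/p,\,t_\dagger)$, then $\big(\mathbb E\|u_\varepsilon(t)-u(t)\|^p\big)^{1/p}\le C(\sqrt h+\omega)$ for $t\le T$ and small $\varepsilon$.

(b) If $T<\min(t_*/p,\,2t_\dagger)$, the same bound holds with the norm of $L^2(B)$, for every ball $B$.

(c) If $t<2t_\dagger$ and $c_\varepsilon$ is a median of $F_\varepsilon$, then $\nu^{-1}(F_\varepsilon-c_\varepsilon)\Rightarrow\mathcal N_t$. If $t<t_*$, one may take $c_\varepsilon=\mathbb EF_\varepsilon$.

For the heat equation in any dimension $d\ge2$, homogenization in probability and the central limit theorem therefore hold at all times.

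**Theorem 3 (breakdown).** Let $m\le2$ and $d>m$. Let $u_0,M\ge0$ be nonzero, bounded and compactly supported. Put $p_c=\frac d{2(d+m)}$ if $m<2$, and $p_c=0$ if $m=2$. For all $t,p>0$,

$$\varepsilon^m\log\|F_\varepsilon\|_p\to\Psi(\bar p\,t)/\bar p,\qquad \bar p=\max(p,p_c).$$

If $m<2$, then also $\varepsilon^m\log F_\varepsilon\to\Psi(p_ct)/p_c$ in probability.

Since $\|u_\varepsilon(t)\|^2=\langle u_\varepsilon(2t),u_0\rangle$, the thresholds in Theorem 2(a), (b) are sharp for $m\le2$. For $m<\min(2,d)$, $\|u_\varepsilon(t)\|\to\infty$ in probability when $t>t_\dagger$, and $F_\varepsilon\to\infty$ in probability when $t>2t_\dagger$.

I do not decide whether homogenization holds exactly at the thresholds. For $m>2$, sharpness is proved only for Theorem 1.

### Method and credits

The main new ingredients are a sharp tail bound for a localized ground state energy, uniform in $\varepsilon$ (Lemma 5), and a deterministic bound on the propagator in terms of these energies (Lemma 6). Neither uses positivity of the semigroup.

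The pairing count in Lemma 4 is Bal's. The noncommutative Khintchine inequality was applied to weakly disordered Schrödinger dynamics in [10]. Lemma 6 combines Combes–Thomas conjugation, Meyer's separation of long jumps, and time-dependent weights as in [7]. The rotation argument is due to Maurey and Pisier [11].

The problem defining $\Psi$ is of the Pekar–Donsker–Varadhan type. Variational thresholds are known for moments of critical Skorohod equations [12] and for scaled Poissonian potentials [13]. The effect of long jumps on quenched large-time asymptotics was studied in [14].

## 2. Preliminaries

Unless stated otherwise, constants are independent of $\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ may depend on the fixed parameters. We use three standard inequalities.

- *Hypercontractivity* [15]. If $X$ lies in the sum of the Wiener chaoses of order at most $n$, then $\|X\|_r\le(r-1)^{n/2}\|X\|_2$ for $r\ge2$.
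- *Borell–TIS* [16]. If $X$ is the a.s. finite supremum of a separable centred Gaussian family with variances at most $\sigma^2$, then $\mathbb P(X>\mathbb EX+a)\le e^{-a^2/2\sigma^2}$.
- *Noncommutative Khintchine* (Lust-Piquard and Pisier; see [17]). A real symmetric matrix $B$ with centred jointly Gaussian entries satisfies $\mathbb E\operatorname{Tr}B^{2n}\le(2n-1)^n\operatorname{Tr}[(\mathbb EB^2)^n]$.

We also use $\|\sum X_i\|_p^{p\wedge1}\le\sum\|X_i\|_p^{p\wedge1}$.

### Kernels

Let $N=d+m$ if $m$ is not an even integer. If $m$ is even, let $N>d$ be as large as we please. Put

$$\langle x\rangle=1+|x|,\qquad J(x)=\langle x\rangle^{-N},\qquad k_t(x)=t^{(N-d)/m}(t^{1/m}+|x|)^{-N}.$$

Then $\int k_t$ is a constant, and $J*J\le CJ$ on $\mathbb Z^d$. The kernel $G_t$ of $e^{-tP}$ satisfies $|G_t|\le Ck_t$, and also $G_t\ge ck_t$ if $m<2$ [18, 19]. (For even $m$, $G_1$ is a Schwartz function.) For $z\in\mathbb Z^d$, let $1_z$ denote multiplication by the indicator of $Q_z=z+[0,1)^d$.

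If $\sum_{j=0}^ns_j=t$ and $\sum_{j=0}^n\zeta_j=\zeta$, then

$$\prod_{j=0}^nk_{s_j}(\zeta_j)\le C(n+1)^C\,k_t(\zeta)\sum_{j=0}^n\prod_{i\ne j}k_{s_i}(\zeta_i).\tag{1}$$

Indeed, the largest of the numbers $s_j^{1/m}+|\zeta_j|$ is at least $c(n+1)^{-C}(t^{1/m}+|\zeta|)$, and $s_j\le t$. In particular $k_s*k_{s'}\le Ck_{s+s'}$.

The covariance of $V$ is $R_\varepsilon=\nu^2\varepsilon^{-d}R(\cdot/\varepsilon)$. Put $g(s)=\nu^2\min(\varepsilon^{-d},s^{-d/m})$. Since $R\in L^1\cap L^\infty$, direct computation gives

$$k_s*|R_\varepsilon|\le Cg(s),\qquad \int_0^\infty e^{-s}g(s)\,ds\le C,\qquad \int_0^2s\,g(s)\,ds\le Ch.\tag{2}$$

### The propagator

The solution is $u_\varepsilon(t)=S(t)u_0$, where $S=\sum_{n\ge0}S_n$ and

$$S_n(t;x,y)=\int_{s_0+\dots+s_n=t}\int G_{s_0}(x-z_1)V(z_1)G_{s_1}(z_1-z_2)\cdots V(z_n)G_{s_n}(z_n-y)\,dz\,ds .$$

We write $v_\varepsilon(t)=S(t)M$ and $\bar S=\mathbb ES$. By stationarity, $\bar S(t)$ is a convolution operator.

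We first check convergence for fixed $\varepsilon$ and $t\le T$. Let $\ell(x)=\sqrt{\log(e+|x|)}$. By Borell–TIS on unit cubes and a union bound, $\Xi=\sup|q|/\ell$ has Gaussian tails.

Put absolute values inside $S_n$ and apply (1) to the increments. In the $j$th term, the increments $\zeta_i$, $i\ne j$, are free variables, and each vertex has modulus at most $|x|+|y|+\sum_{i\neq j}|\zeta_i|$. For $0<\eta<N-d$ we have $\ell(z)^n\le C^n\sqrt{n!}\,\langle z\rangle^\eta$. The time simplex has volume $t^n/n!$. So whenever $|V|/\ell$ is bounded,

$$|S_n(t;x,y)|\le C_V^{n+1}(n!)^{-1/2}\,k_t(x-y)\langle x\rangle^\eta\langle y\rangle^\eta .$$

Similarly, $\|\prod_iV(z_i)\|_r\le(C_{\varepsilon}\sqrt{nr})^n$ gives $\|S_n(t;x,y)\|_r\le C_{\varepsilon,r}^{n+1}(n!)^{-1/2}k_t(x-y)$.

The series therefore converges absolutely for all times, both pathwise and in every $L^r(\Omega)$. This justifies the termwise operations below. The kernel $S$ is symmetric and has the semigroup property. It is the dominated limit of the kernels for the bounded potentials $V1_{\{|x|\le L\}}$. Applying Jensen's inequality to their spectral measures gives, for Schwartz $\phi$ with $\|\phi\|=1$,

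$$\langle\phi,S(t)\phi\rangle\ge\exp\Big(t\int V\phi^2-t\,\mathcal E(\phi)\Big).\tag{3}$$

The derivative of the kernel with respect to $V(z)$ is

$$D_zS(t;x,y)=\int_0^tS(t-s;x,z)S(s;z,y)\,ds .$$

Let $V'$ be an independent copy of $V$, and put $V_\vartheta=V\cos\vartheta+V'\sin\vartheta$ and $\dot V_\vartheta=\partial_\vartheta V_\vartheta$. For each $\vartheta$, the fields $V_\vartheta$ and $\dot V_\vartheta$ are independent copies of $V$. For the functionals used below,

$$F(V')-F(V)=\int_0^{\pi/2}\langle\dot V_\vartheta,DF(V_\vartheta)\rangle\,d\vartheta.\tag{4}$$

Conditioning on $V_\vartheta$ gives, for $r\ge2$,

$$\|F-\mathbb EF\|_r^2\le C_r\Big\|\iint R_\varepsilon(z-z')\,D_zF\,D_{z'}F\,dz\,dz'\Big\|_{r/2}.\tag{5}$$

## 3. Short times

**Lemma 4.** For each $r\ge2$ there is $\tau_r\in(0,1]$, independent of $\varepsilon$, such that for $0<t\le\tau_r$:

(a) $\|S(t;x,y)\|_r\le Ck_t(x-y)$;

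(b) $\|S(t;x,y)-\bar S(t;x,y)\|_r\le C\sqrt h\,k_t(x-y)$;

(c) $\|\bar S(t)-e^{t(\rho-P)}\|\le C(h+\omega)$.

*Proof.* (a) Expand $\mathbb ES_n(t;x,y)^2$ over the $(2n-1)!!\le2^nn!$ Wick pairings. Take absolute values and apply (1) in each of the two copies. This extracts $k_t(x-y)^2$ and deletes one link from each copy.

The $2n$ vertices now form chains rooted at $x$ or $y$. Each vertex $i$ is joined to its predecessor by a kernel $k_{s_i}$. The $s_i$ are free variables with sum at most $2t$. Order the vertices so that predecessors come first, and integrate their positions in reverse order.

By (2), the later vertex of each Wick pair contributes at most $Cg(s_i)$, and the earlier one contributes $C$. Integrating the times of the later vertices gives $C^n$. Integrating the other $n$ times gives at most $(2t)^n/n!$. Hence

$$\|S_n(t;x,y)\|_2\le C(Ct)^{n/2}k_t(x-y).$$

Hypercontractivity proves (a). Since $\mathbb ES_1=0$, we also obtain, for small $t$,

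$$|\bar S(t;x,y)-G_t(x-y)|\le Ct\,k_t(x-y).\tag{6}$$

(b) Let $\Gamma=\int_0^1k_s\,ds$. Decrease $\tau_r$ so that (a) holds with exponent $2r$. By (1),

$$\|D_zS(t;x,y)\|_r\le Ck_t(x-y)\big(\Gamma(z-x)+\Gamma(z-y)\big).$$

By (2), $\Gamma*\Gamma*|R_\varepsilon|\le C\int_0^2sg(s)\,ds\le Ch$. Now apply (5) and Minkowski's inequality.

(c) Gaussian integration by parts gives

$$\mathbb E[V(x)S(t;x,y)]=\int_0^t\!\!\int R_\varepsilon(x-z)\,\mathbb E[S(s;x,z)S(t-s;z,y)]\,dz\,ds .$$

By (b) and (6), the last expectation differs from $G_s(x-z)\bar S(t-s;z,y)$ by at most $C(h+s)k_s(x-z)k_{t-s}(z-y)$. By (2), the resulting error is $O(h)$ in $L^1(dy)$.

Fix $\xi$, and let $f(t)=f(t,\xi)$ be the symbol of $\bar S(t)$. Put

$$a(t)=e^{-t|\xi|^m}1_{t\ge0},\qquad \Sigma(s)=\int R_\varepsilon(z)G_s(z)\cos(\xi\cdot z)\,dz,\qquad \rho_\varepsilon(\xi)=\int_0^1\Sigma(s)\,ds .$$

With $\star$ denoting convolution in time, Duhamel's formula reads $f=a+a\star\Sigma\star f+O(h)$. The function $f_0(t)=e^{t(\rho-|\xi|^m)}$ solves $f_0=a+\rho\,a\star f_0$. Since $|f|\le C$, Gronwall's lemma reduces (c) to the bound

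$$\|a\star\Sigma-\rho a\|_{L^1(0,1)}\le C(h+\omega),\quad\text{uniformly in }\xi .$$

We have $\|a(\cdot-s)-a\|_{L^1(0,1)}\le2s$ and $|\Sigma|\le Cg$. So $\|a\star\Sigma-\rho_\varepsilon(\xi)a\|_{L^1(0,1)}\le Ch$. Also $\|a\|_{L^1(0,1)}\le\min(1,|\xi|^{-m})$. It remains to prove

$$|\rho_\varepsilon(\xi)-\rho|\le C(h+\omega)(1+|\xi|^m).\tag{7}$$

For $0<b\le2$,

$$|\rho_\varepsilon(\xi)-\rho_\varepsilon(0)|\le C|\xi|^b\int|R_\varepsilon(z)|\,\Gamma(z)|z|^b\,dz .$$

Suppose $d>m$, so that $\Gamma(z)\le C|z|^{m-d}$. With $b=\min(2,m,d-m)$, the integral is at most

$$C\varepsilon^b\int|R(z)||z|^{m-d+b}dz\le C(h+\varepsilon^2).$$

Moreover $\rho=\int_0^\infty\int R_\varepsilon G_s\,dz\,ds$, so $|\rho_\varepsilon(0)-\rho|\le C\int_1^\infty g\le Ch$.

Suppose $d=m$, and take $b=1$. Since $|z|k_s(z)\le s^{-1+1/m}$, we have $|z|\Gamma(z)\le C$, and the integral is $O(\nu^2)$. Finally,

$$\rho_\varepsilon(0)=\nu^2\int\hat R(\varepsilon\eta)\frac{1-e^{-|\eta|^d}}{|\eta|^d}d\eta=\nu^2\int_{\varepsilon<|\eta|<1}\frac{\hat R(\eta)}{|\eta|^d}d\eta+O(\nu^2)=\rho+O(\omega+h).$$

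This proves (7). ∎

## 4. The localized ground state energy

For $\delta\in(0,1)$, $\gamma>0$ and $z\in\mathbb Z^d$, define

$$\lambda_z^\gamma(V)=\sup_{\|\phi\|=1}\Big[\int(V(x)-\gamma|x-z|)\phi(x)^2dx-(1-\delta)\mathcal E(\phi)\Big]_+,\qquad \Lambda_z=\sup_{0\le\vartheta\le\pi/2}\lambda_z^\gamma(V_\vartheta).$$

Here $\phi\in H^{m/2}$ and $\int|x|\phi^2<\infty$.

Define $\mathcal Q_\varepsilon$ and $\Psi_\varepsilon$ like $\mathcal Q$ and $\Psi$, with $R_\varepsilon$ in place of $R$. If $d>m$, scaling gives $\Psi_\varepsilon=\varepsilon^{-m}\Psi$. If $d=m$, the Gagliardo–Nirenberg inequality gives $\mathcal Q_\varepsilon(\phi)\le C\nu^2\|\phi\|_{L^4}^4\le C\nu^2\mathcal E(\phi)$. In both cases,

$$\Psi_\varepsilon(\theta)=0\quad\text{for fixed }\theta<t_*\text{ and small }\varepsilon.\tag{8}$$

**Lemma 5.** Let $0<\theta<\theta'$, and choose $\delta$ with $(1-\delta)^4\theta'>\theta$. For every $\gamma>0$,

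$$\mathbb E\,e^{\theta\Lambda_z}\le Ce^{\Psi_\varepsilon(\theta')}.$$

*Proof.* By stationarity we may take $z=0$. Let $A$ be the form sum $(1-\delta)P+\gamma|x|$. For $K\ge1$ put

$$X_K=\sup_{\vartheta,\ \|\phi\|=1}\frac{\int V_\vartheta\phi^2}{\langle\phi,(A+K)\phi\rangle},\qquad B=(A+K)^{-1/2}V(A+K)^{-1/2}.$$

The operator $B$ is a.s. bounded, since $|V|/\ell$ is. The event $\Lambda_0>K$ implies $X_K>1$, and $\mathbb EX_K\le2\,\mathbb E\|B\|$.

*Step 1: the mean of $X_K$.* The averaged operator $\mathbb E[V(P+1)^{-1}V]$ is convolution with $R_\varepsilon\int_0^\infty e^{-s}G_s\,ds$. By (2), this kernel is bounded in $L^1$. Since $(A+K)^{-1}\le(1-\delta)^{-1}(P+1)^{-1}$, we obtain

$$\mathbb EB^2\le C(A+K)^{-1}.$$

The Golden–Thompson inequality gives

$$\operatorname{Tr}e^{-sA}\le G_{(1-\delta)s}(0)\int e^{-s\gamma|x|}dx=Cs^{-d-d/m}.$$

Hence $A$ has discrete spectrum, and $\operatorname{Tr}(A+K)^{-n}\le CK^{d+d/m-n}$ for a fixed integer $n>d+d/m$.

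Let $\Pi$ be a finite-rank spectral projection of $A$. Then $\mathbb E(\Pi B\Pi)^2\le C\,\Pi(A+K)^{-1}\Pi$. The noncommutative Khintchine inequality gives

$$\mathbb E\|\Pi B\Pi\|^{2n}\le CK^{d+d/m-n}.$$

Let $\Pi\uparrow I$. It follows that $\mathbb EX_K\le\delta$ for all $K\ge K_0$, with $K_0$ independent of $\varepsilon$.

*Step 2: the variance.* The elementary inequality $a^2/(2b)\ge\theta'a-\theta'^2b/2$ gives, for normalized $\phi$,

$$\frac{(\mathcal E(\phi)+K)^2}{2\mathcal Q_\varepsilon(\phi)}\ge\theta'K-\Psi_\varepsilon(\theta').$$

Also $\langle\phi,(A+K)\phi\rangle\ge(1-\delta)(\mathcal E(\phi)+K)$. So the maximal variance $\sigma^2$ of the family defining $X_K$ satisfies

$$\frac1{2\sigma^2}\ge(1-\delta)^2\big(\theta'K-\Psi_\varepsilon(\theta')\big).$$

For $K\ge K_0$, Borell–TIS now gives

$$\mathbb P(\Lambda_0>K)\le\mathbb P(X_K>1)\le e^{\Psi_\varepsilon(\theta')}e^{-(1-\delta)^4\theta'K}.$$

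Integrating in $K$ finishes the proof. ∎

## 5. A deterministic bound on the propagator

**Lemma 6.** Let $T>0$, $\delta\in(0,1)$ and $\gamma=1/(16Td^{3/2})$. There is a constant $C$, independent of $V$, such that whenever $|V|/\ell$ is bounded,

$$\|1_xS(t)1_y\|\le C\sum_{z\in\mathbb Z^d}J(x-z)\,e^{t\lambda_z^\gamma(V)}\,J(z-y)\qquad(0\le t\le T,\ x,y\in\mathbb Z^d).$$

*Proof.* We first take $V$ bounded and prove the estimate with $\lambda_z:=\lambda_z^{2\gamma}(V)$.

*Step 1: remove the long jumps.* The operator $P$ is convolution with a homogeneous distribution $\kappa$. Away from $0$ it equals $c|x|^{-d-m}$, with $c=0$ for even $m$. Let $\chi\in C_c^\infty$ be even and equal to $1$ near $0$. Write $P=P_0-W$, where $P_0$ is convolution with $\chi\kappa$. Then $W$ is bounded and $\|1_xW1_y\|\le CJ(x-y)$.

The symbol $p_0$ of $P_0$ is entire. For real $\zeta$ with $|\zeta|\le1$, the operator $P_\zeta=e^{\zeta\cdot x}P_0e^{-\zeta\cdot x}$ has symbol

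$$p_0(\xi+i\zeta)=(|\cdot|^m*\psi_\zeta)(\xi),\qquad \psi_\zeta(\xi)=(2\pi)^{-d}\int e^{(\zeta-i\xi)\cdot x}\chi(x)\,dx .$$

The $\psi_\zeta$ form a bounded family of Schwartz functions with integral $1$. Hence $|p_0(\xi+i\zeta)-|\xi|^m|\le\delta|\xi|^m+C$. For real $w\in H^m$ this gives

$$\langle P_\zeta w,w\rangle\ge(1-\delta)\|P^{1/2}w\|^2-C\|w\|^2.\tag{9}$$

*Step 2: a weighted energy estimate.* Let $U(t)=e^{-t(P_0-V)}$ and $w(t)=U(t)w_0$, where $w_0$ is smooth and supported in $Q_0$. For $|\zeta|\le1$,

$$e^{\zeta\cdot x}w(t)=e^{-t(P_\zeta-V)}(e^{\zeta\cdot x}w_0).$$

For $V=0$ this follows by shifting the Fourier contour, and for bounded $V$ it then follows from the Duhamel series. So these functions lie in $C([0,T];H^m)\cap C^1([0,T];L^2)$, which justifies the next computation.

Let $a(t)=\frac12-\frac t{4T}\in[\frac14,\frac12]$. Let $\mathbf e$ range over the $2d$ signed coordinate vectors, and put $w_{\mathbf e}=e^{a(t)\mathbf e\cdot x}w$. Then

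$$\frac12\frac d{dt}\sum_{\mathbf e}\|w_{\mathbf e}\|^2=\sum_{\mathbf e}\Big[\int\Big(V-\frac{\mathbf e\cdot x}{4T}\Big)w_{\mathbf e}^2-\langle P_{a\mathbf e}w_{\mathbf e},w_{\mathbf e}\rangle\Big].$$

We use the pointwise inequality

$$\sum_{\mathbf e}(\mathbf e\cdot x)e^{2a\mathbf e\cdot x}\ge\Big(\frac{|x|_\infty}{2d}-1\Big)\sum_{\mathbf e}e^{2a\mathbf e\cdot x}.$$

To check it, note that the largest term on the left is $|x|_\infty e^{2a|x|_\infty}$ and every term is at least $-1$. The sum on the right lies between $2d$ and $2d\,e^{2a|x|_\infty}$.

After summing over $\mathbf e$, the moving weight therefore contributes a potential that is at most $-2\gamma|x|+C$. By (9) and the definition of $\lambda_0$,

$$\frac12\frac d{dt}\sum_{\mathbf e}\|w_{\mathbf e}\|^2\le(\lambda_0+C)\sum_{\mathbf e}\|w_{\mathbf e}\|^2 .$$

By Gronwall's lemma, density and translation,

$$\|1_xU(t)1_y\|\le Ce^{t\lambda_y}e^{-|x-y|_\infty/4}\le Ce^{t\lambda_y}J(x-y).$$

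Since $J*J\le CJ$, the last bound also holds for $\|1_xWU(t)1_y\|$.

*Step 3: restore the long jumps.* Expand

$$S(t)=\sum_{n\ge0}\int_{s_0+\dots+s_n=t}U(s_0)WU(s_1)\cdots WU(s_n)\,ds .$$

With $z_{-1}=x$ and $z_n=y$, the $(x,y)$ block of the integrand has norm at most

$$C^{n+1}\sum_{z_0,\dots,z_{n-1}}\ \prod_{j=0}^nJ(z_{j-1}-z_j)\,e^{s_j\lambda_{z_j}}.$$

Use $\prod_je^{s_j\lambda_{z_j}}\le\sum_je^{t\lambda_{z_j}}$, and in the $j$th term sum over all variables except $z_j$. The block of the $n$th term of the series is then at most

$$\frac{(n+1)C^{n+1}t^n}{n!}\sum_zJ(x-z)e^{t\lambda_z}J(z-y).$$

Summing over $n$ proves the estimate for bounded $V$.

*Step 4: unbounded $V$.* Apply the estimate to $V^L=V1_{\{|x|\le L\}}$. For fixed $z$ and large $L$ we have $|V-V^L|\le\gamma|x-z|$, so $\lambda_z^{2\gamma}(V^L)\le\lambda_z^\gamma(V)$. For all $L$ we have $\lambda_z^{2\gamma}(V^L)\le C_V\ell(z)$, which gives a summable majorant. Let $L\to\infty$ and use the reverse Fatou lemma. ∎

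From now on, $\gamma$ and $\delta$ are chosen as in Lemmas 5 and 6. With $\Lambda_z$ in the exponent, Lemma 6 holds simultaneously for all the potentials $V_\vartheta$.

## 6. Proof of Theorem 1

**Proposition 7.** Let $p\ge1$ and $0<t\le T$.

(a) For any $\theta'>pT$, $\ \|S(t;x,y)\|_p\le Ce^{\Psi_\varepsilon(\theta')/p}k_t(x-y)$. In particular, $\|S(t;x,y)\|_p\le Ck_t(x-y)$ if $pT<t_*$.

(b) If $pT<t_*$, then $\|S(t;x,y)-\bar S(t;x,y)\|_p\le C\sqrt h\,k_t(x-y)$.

(c) If $T<t_*$, then $\|\bar S(t)-e^{t(\rho-P)}\|\le C(h+\omega)$.

*Proof.* (a) Choose $p'>p$ with $p'T<\theta'$, and $r\ge2$ with $1/p'+2/r\le1/p$. For $t\le\tau_r$ use Lemma 4(a). For $t>\tau_r$, put $\tau=\tau_r/2$ and write

$$|S(t;x,y)|\le\sum_{z,z'}\|S(\tau;x,\cdot)\|_{L^2(Q_z)}\,\|1_zS(t-2\tau)1_{z'}\|\,\|S(\tau;\cdot,y)\|_{L^2(Q_{z'})}.$$

By Lemma 4(a), the outer factors have $L^r(\Omega)$ norms at most $CJ(x-z)$ and $CJ(z'-y)$. By Lemmas 5 and 6, the middle factor has $L^{p'}(\Omega)$ norm at most $Ce^{\Psi_\varepsilon(\theta')/p}J(z-z')$. Apply Hölder's inequality, and note that $J\le Ck_t$ for $\tau_r\le t\le T$. The second assertion follows from (8).

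(b) Choose $p'>p$ with $p'T<t_*$, and $r$ as above. Fix an integer $n\ge T/\tau_r$ and let $\tau=t/n$. Then

$$S(t)-\bar S(\tau)^n=\sum_{j=0}^{n-1}S(j\tau)\,[S(\tau)-\bar S(\tau)]\,\bar S(\tau)^{n-1-j}.\tag{10}$$

By (a), Lemma 4 and Hölder's inequality, the kernel of (10) has $L^p(\Omega)$ norm at most $C\sqrt h\,k_t(x-y)$. Subtracting its expectation proves (b).

(c) Take expectations in (10). The bracket is centred, so $S(j\tau)$ may be replaced by $S(j\tau)-\bar S(j\tau)$. Apply (b) with some $p>1$, and Lemma 4(b) with $r$ large. The kernel of $\bar S(t)-\bar S(\tau)^n$ is then bounded by $Ch\,k_t$. Finally, Lemma 4(c) gives

$$\|\bar S(\tau)^n-e^{t(\rho-P)}\|\le C(h+\omega).\tag{11}$$

This proves (c). ∎

**Proof of Theorem 1(a).** Apply Proposition 7(b) with $p=2$, followed by the inequalities of Minkowski and Young. The bound on the mean is Proposition 7(c). ∎

**Proof of Theorem 1(b).** We have $\mathcal M\in L^1\cap L^2$. The variable $\nu^{-1}\langle V,\mathcal M\rangle$ is centred Gaussian, and its variance tends to $\|\mathcal M\|^2\int R$. The derivative of $F_\varepsilon$ is $\mathcal M_\varepsilon=\int_0^tu_\varepsilon(s)v_\varepsilon(t-s)\,ds$. By (5),

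$$\operatorname{Var}\big(F_\varepsilon-\langle V,\mathcal M\rangle\big)\le C\nu^2\,\mathbb E\|\mathcal M_\varepsilon-\mathcal M\|^2 .$$

It suffices to show that the last expectation tends to $0$.

Since $2t<t_*$, for each $s\in[0,t]$ there are finite $p_1,p_2$ with

$$1/p_1+1/p_2=1/2,\qquad p_1s<t_*,\qquad p_2(t-s)<t_*.$$

By compactness, finitely many pairs suffice. With bars denoting expectations, Proposition 7 gives

$$\|u_\varepsilon(s,x)v_\varepsilon(t-s,x)-\bar u_\varepsilon(s,x)\bar v_\varepsilon(t-s,x)\|_2\le C\sqrt h\,\|M\|_{L^\infty}(k_s*|u_0|)(x).$$

Moreover $\bar u_\varepsilon\to u$ and $\bar v_\varepsilon\to v$ in $L^2$, uniformly in time, and $\bar v_\varepsilon$ is uniformly bounded. Hence $\bar u_\varepsilon(s)\bar v_\varepsilon(t-s)\to u(s)v(t-s)$ in $L^2$, boundedly in $s$. Integrating in $s$ finishes the proof. ∎

**Proof of Theorem 1(c).** Let $f(t,\xi)$ be the symbol of $\bar S(t)$. We have $\mathbb Eu_\varepsilon(t)=\bar S(t)u_0$ and $\mathbb E\|u_\varepsilon(t)\|^2=\langle u_0,\bar S(2t)u_0\rangle$. Proposition 7(a) gives $|f(t,\xi)|\le Ce^{\varepsilon^{-m}\Psi(\theta')}$ for every $\theta'>t$. By continuity of $\Psi$, this proves both upper bounds. For the lower bounds it suffices to show that $f\ge0$ and

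$$\liminf_{\varepsilon\to0}\ \varepsilon^m\log\inf_{|\xi|\le1/\varepsilon}f(t,\xi)\ge\Psi(t).\tag{12}$$

In Fourier variables, each Wick pairing contributes to $f$ an integral of a product of factors $\nu^2\hat R(\varepsilon\eta_i)$ and $e^{-s_j|\xi_j|^m}$. So every contribution is nonnegative. Keep only the pairings that join the first vertex to the last. With $s$ the sum of the two outer times, this gives

$$f(t,\xi)\ge\int_0^ts\,e^{-s|\xi|^m}\int\nu^2\hat R(\varepsilon\eta)\,f(t-s,\xi+\eta)\,d\eta\,ds .$$

Put $\tilde f(t,\xi)=f(t,\xi/\varepsilon)$ and $\mathcal K(\xi,\xi')=e^{-|\xi|^m}\hat R(\xi'-\xi)$. Restricting to $s\le\varepsilon^m$ and rescaling yields

$$\tilde f(t,\xi)\ge\varepsilon^m\int_0^1s\int\mathcal K(\xi,\xi')\,\tilde f(t-\varepsilon^ms,\xi')\,d\xi'\,ds.\tag{13}$$

Fix a normalized real $\phi$ with $\hat\phi\in C_c^\infty$. Such functions are dense in the set over which $\Psi$ is defined.

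The set $O=\{\hat R>0\}$ is open, symmetric and nonempty, so $O+O$ contains a ball about $0$. The $l$-fold iterate of $\mathcal K$ is lower semicontinuous, and it is positive when $\xi'-\xi$ lies in the $l$-fold sum of $O$. For a large even $l$, it is therefore bounded below by a positive constant on $\{|\xi|\le1\}\times\operatorname{supp}\hat\phi$.

Let $\phi_0=\varepsilon^{-d/2}\phi(\cdot/\varepsilon)$ and $I=[t-l\varepsilon^m,t]$. Iterate (13) $l$ times, and use Plancherel's identity and (3). For $|\xi|\le1$,

$$\tilde f(t,\xi)\ge c\,\varepsilon^{ml}\inf_{s\in I}\mathbb E\langle\phi_0,S(s)\phi_0\rangle\ge c\,\varepsilon^{ml}\inf_{s\in I}\exp\Big\{\varepsilon^{-m}\Big(\frac{s^2}2\mathcal Q(\phi)-s\,\mathcal E(\phi)\Big)\Big\}.$$

Let $\varepsilon\to0$ and take the supremum over $\phi$ to obtain (12). ∎

## 7. Proof of Theorem 2

**Parts (a) and (b).** Take $N$ large if $m$ is even. By the definition of $t_\dagger$, we may increase $p$, keeping $pT<t_*$, so that $pN>d$ in case (a) and $2pN>d$ in case (b). Choose $p'>p$ with $p'T<t_*$, and $r\ge2$ with $1/p'+1/r\le1/p$.

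Apply (10) to $u_0$. By (11), it suffices to estimate $S(j\tau)w_j$, where

$$w_j=[S(\tau)-\bar S(\tau)]\bar S(\tau)^{n-1-j}u_0 .$$

Since $u_0$ is bounded with compact support, $k_s*|u_0|\le CJ$ for $s\le T$. Lemma 4 therefore gives $\|w_j(x)\|_r\le C\sqrt h\,J(x)$. By Lemma 6,

$$\|1_xS(j\tau)w_j\|\le C\sum_zJ(x-z)Z_z,\qquad Z_z=e^{T\Lambda_z}\sum_yJ(z-y)\|1_yw_j\| .$$

Lemma 5, (8) and Hölder's inequality give $\|Z_z\|_p\le C\sqrt h\,J(z)$.

Summing over all $x$ gives $\|S(j\tau)w_j\|\le C\sum_zZ_z$. This proves (a), because $\sum_zJ(z)^{p\wedge1}<\infty$ in that case.

Summing over the cubes that meet $B$ gives $\|S(j\tau)w_j\|_{L^2(B)}\le C\sum_zJ(z)Z_z$. This proves (b), because $\sum_zJ(z)^{2(p\wedge1)}<\infty$ in that case. ∎

**Part (c).** The variance of $F_\varepsilon$ may now diverge, so we use (4) directly. Choose $N$, $p$ and $\eta>0$ with

$$pt<t_*,\qquad N-3\eta>d,\qquad 2p(N-3\eta)>d .$$

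If $t<t_*$, take $p>1$. Put

$$\tilde J(x)=\langle x\rangle^{3\eta-N},\qquad Y=\sum_z\tilde J(z)^2e^{t\Lambda_z}.$$

Then $Y\ge1$, and $\|Y\|_p\le C$ by Lemma 5. Fix a large $r\ge6$ with $r\eta>d$, and let $\tau=\tau_r$. A superscript $\vartheta$ means that the potential is $V_\vartheta$.

*Step 1: a local $L^6$ bound.* We claim that there are functionals $\Theta_s$, $0\le s\le t$, with $\sup_s\|\Theta_s(V)\|_r\le C$ and

$$\langle y\rangle^\eta\|u_\varepsilon^\vartheta(s)\|_{L^6(Q_y)}\le C\,\Theta_s(V_\vartheta)\sum_z\tilde J(y-z)e^{s\Lambda_z}\tilde J(z).\tag{14}$$

Define

$$\Theta_s=\sup_y\frac{\|u_\varepsilon(s)\|_{L^6(Q_y)}}{\langle y\rangle^\eta J(y)}\quad(s\le\tau),\qquad \Theta_s=\sup_{y,y'}\frac{\|S(\tau;\cdot,\cdot)\|_{L^6(Q_y\times Q_{y'})}}{\langle y\rangle^\eta\langle y'\rangle^\eta J(y-y')}\quad(s>\tau).$$

Bound the $r$th power of each supremum by a sum. Lemma 4(a) and $r\eta>d$ then give the moment bound.

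For $s\le\tau$, the term $z=0$ alone gives (14). For $s>\tau$, write $u_\varepsilon(s)=S(\tau)u_\varepsilon(s-\tau)$. By Lemma 6, the left side of (14) is at most

$$C\,\Theta_s(V_\vartheta)\sum_{y',z}\langle y\rangle^{2\eta}\langle y'\rangle^\eta J(y-y')J(y'-z)e^{s\Lambda_z}J(z).$$

Now (14) follows from $\langle a+b\rangle\le\langle a\rangle\langle b\rangle$ and $\tilde J*\tilde J\le C\tilde J$. The same bound holds for $v_\varepsilon$, with functionals $\Theta'_s$.

*Step 2: convergence of the derivative.* Let

$$\Delta_s^\vartheta=u_\varepsilon^\vartheta(s)v_\varepsilon^\vartheta(t-s)-u(s)v(t-s).$$

Multiply the two versions of (14) and sum over $y$. Use $e^{s\Lambda_z+(t-s)\Lambda_{z'}}\le e^{t\Lambda_z}+e^{t\Lambda_{z'}}$, together with $\tilde J*\tilde J\le C\tilde J$ and $|u(s)v(t-s)|\le CJ^2$. This gives

$$\sum_y\langle y\rangle^{2\eta}\|\Delta_s^\vartheta\|_{L^3(Q_y)}\le C\big(1+\Theta_s(V_\vartheta)\Theta'_{t-s}(V_\vartheta)\big)Y.\tag{15}$$

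For fixed $(s,\vartheta)$, the right side is tight as $\varepsilon\to0$. By part (b), $\Delta_s^\vartheta\to0$ in $L^1(Q_y)$ in probability, for each $y$. Interpolation with (15) gives convergence in $L^2(Q_y)$, and the weight in (15) controls the large $y$. Hence $\|\Delta_s^\vartheta\|\to0$ in probability.

*Step 3: rotation.* Let $X(V)=\nu^{-1}(F_\varepsilon-\langle V,\mathcal M\rangle)$. By (4),

$$X(V')-X(V)=\int_0^{\pi/2}\!\!\int_0^tH(s,\vartheta)\,ds\,d\vartheta,\qquad H(s,\vartheta)=\nu^{-1}\langle\dot V_\vartheta,\Delta_s^\vartheta\rangle .$$

We can write $H=\mathcal G\,\|\Delta_s^\vartheta\|$, where, conditionally on $V_\vartheta$, the variable $\mathcal G$ is centred Gaussian with variance at most $\|R\|_{L^1}$. So $H/Y\to0$ in probability for each $(s,\vartheta)$. By (15), $\|H/Y\|_{r/3}\le C$ uniformly. Hence $\|H/Y\|_{r/4}\to0$, boundedly in $(s,\vartheta)$.

Since $Y$ does not depend on $(s,\vartheta)$, Minkowski's inequality and dominated convergence give $\|(X(V')-X(V))/Y\|_{r/4}\to0$. Therefore

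$$\|X(V')-X(V)\|_{p_1}\to0,\qquad 1/p_1=1/p+4/r .$$

The symmetrization inequality $\mathbb P(|X-\operatorname{med}X|>a)\le2\,\mathbb P(|X(V')-X(V)|>a)$ shows that $X-\operatorname{med}X\to0$ in probability. Thus $\nu^{-1}F_\varepsilon-\operatorname{med}X\Rightarrow\mathcal N_t$. The only median of $\mathcal N_t$ is $0$, so we may centre $F_\varepsilon$ at any of its medians instead.

If $t<t_*$, then $p_1\ge1$ for large $r$, and Jensen's inequality gives $\|X-\mathbb EX\|_1\to0$. So we may centre at the mean. ∎

## 8. Proof of Theorem 3

**Upper bounds.** Lemma 6 gives $|F_\varepsilon|\le C\sum_zJ(z)^2e^{t\Lambda_z}$. Let $p>p_c$, so that $2pN>d$ (take $N$ large if $m=2$). By Lemma 5,

$$\|F_\varepsilon\|_p\le Ce^{\varepsilon^{-m}\Psi(\theta')/p}\quad\text{for every }\theta'>pt .$$

This proves the upper bound for $p>p_c$. When $m<2$, let $p\downarrow p_c$. Monotonicity of moments gives the upper bound for $p\le p_c$, and Markov's inequality gives the upper bound in probability.

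**A pathwise lower bound.** Since $m\le2$, $G_t$ is the transition density of a symmetric stable process or a Brownian motion. Summing the Duhamel series gives

$$S(\tau;x,y)=G_\tau(x-y)\,\mathbf E\exp\int_0^\tau V(X_s)\,ds>0,$$

where $X$ is the bridge from $x$ to $y$.

Take $\tau=\varepsilon^{m/2}$. Let $L\ge3$ be such that $u_0$ and $M$ are supported in $\{|x|\le L\}$. For $|x|,|y|\le2L$ we have

$$\mathbf E\,\ell(X_s/\varepsilon)\le C\sqrt{\log(L/\varepsilon)}.$$

For $m=2$, this holds because $X_s$ is Gaussian with bounded variance and mean of modulus at most $2L$. For $m<2$, it holds because (1) and $G\asymp k$ bound the density of $X_s$ by $C(k_s(\cdot-x)+k_{\tau-s}(\cdot-y))$.

Since $|V(x)|\le\tau^{-1}\Xi\,\ell(x/\varepsilon)$, Jensen's inequality gives

$$S(\tau;x,y)\ge\mu_L\,e^{-C\Xi\sqrt{\log(L/\varepsilon)}},\qquad \mu_L:=\inf_{|x|\le4L}G_\tau(x).$$

Here $\mu_L\ge c\tau L^{-d-m}$ if $m<2$, and $\mu_L\ge ce^{-4L^2/\tau}$ if $m=2$.

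For $m\le2$ we have $\mathcal E(|\phi|)\le\mathcal E(\phi)$. So the supremum defining $\Psi$ may be restricted to normalized nonnegative $\phi\in C_c^\infty$. Fix such a $\phi$, and put

$$\phi_z=\varepsilon^{-d/2}\phi\Big(\frac{\cdot-z}\varepsilon\Big),\qquad \beta_z=\int q(x/\varepsilon)\phi_z(x)^2dx .$$

Each $\beta_z$ is centred Gaussian with variance $\mathcal Q=\mathcal Q(\phi)$. Write $\mathcal E=\mathcal E(\phi)$.

For $|z|\le L$, both $S(\tau)u_0$ and $S(\tau)M$ dominate $c\,\varepsilon^{d/2}\mu_Le^{-C\Xi\sqrt{\log(L/\varepsilon)}}\phi_z$. Positivity of $S(t-2\tau)$ and (3) give

$$F_\varepsilon\ge c\,\varepsilon^d\mu_L^2\,e^{-C\Xi\sqrt{\log(L/\varepsilon)}}\exp\big\{(t-2\tau)(\varepsilon^{-m/2}\beta_z-\varepsilon^{-m}\mathcal E)\big\}.\tag{16}$$

**Lower bound on moments.** Fix $L$ and take $z=0$. Then $\varepsilon^m\log\mu_L\to0$. Since $\Xi$ has Gaussian tails, each fixed moment of $e^{C\Xi\sqrt{\log(L/\varepsilon)}}$ is bounded by a power of $1/\varepsilon$. Move this factor to the left side of (16), take the $L^{p_1}(\Omega)$ norm with $p_1<p$, and apply Hölder's inequality. This gives

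$$\liminf_{\varepsilon\to0}\varepsilon^m\log\|F_\varepsilon\|_p\ge\tfrac12p_1t^2\mathcal Q-t\,\mathcal E .$$

Letting $p_1\uparrow p$ and optimizing over $\phi$ gives the lower bound $\Psi(pt)/p$.

**Lower bound in probability for $m<2$.** Take $L=\exp(a\varepsilon^{-m})$ with $a>0$. Let $z$ range over the points of $\mathbb Z^d$ with $|z|\le L$, whose number is comparable to $L^d$.

By the Riemann–Lebesgue lemma, $R$ vanishes at infinity. So the correlations between distinct $\beta_z$ are bounded by some $b_\varepsilon\to0$. Slepian's lemma [16] compares the $\beta_z$ with $\sqrt{\mathcal Q}\,(\sqrt{b_\varepsilon}\,\mathcal G+\sqrt{1-b_\varepsilon}\,\mathcal G_z)$, where $\mathcal G$ and the $\mathcal G_z$ are independent standard normal variables. It gives, with probability tending to one,

$$\max_z\beta_z\ge(1-o(1))\,\varepsilon^{-m/2}\sqrt{2da\mathcal Q}.$$

Also $\varepsilon^m\Xi\sqrt{\log(L/\varepsilon)}\to0$ almost surely. By (16), with probability tending to one,

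$$\varepsilon^m\log F_\varepsilon\ge t\sqrt{2da\mathcal Q}-2(d+m)a-t\,\mathcal E-o(1).$$

The supremum over $a>0$ of the main term is

$$\frac{d\,t^2\mathcal Q}{4(d+m)}-t\,\mathcal E=\tfrac12p_ct^2\mathcal Q-t\,\mathcal E .$$

Optimizing over $\phi$ gives the lower bound $\Psi(p_ct)/p_c$ in probability. This implies the same lower bound for every moment, which settles the remaining case $p\le p_c$. ∎
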